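\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\p}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\mac}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Non-vanishing of Gotzmann Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahn, Geramita and Shin proved that a reduced equidimensional subscheme of
$\p^n$ of dimension $r$ has non-zero Gotzmann coefficients $C_0,\dots,C_r$,
unless it is a hypersurface in a linear subspace. We give a short proof, valid
in every characteristic, which uses neither Green's restriction theorem nor
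Gotzmann's regularity and persistence theorems. It rests on the fact that the
minimum of two Hilbert functions is a Hilbert function.

The same argument gives the bound $C_\ell\geq\min\{e-1,\,r-\ell\}$, where $e$ is
the codimension of the scheme in its linear span.
\end{abstract}

\subjclass[2020]{Primary: 13D40; Secondary: 13A02, 14C05}
\keywords{Hilbert functions, Hilbert polynomials, Gotzmann coefficients,
hyperplane sections.}

\maketitle

\section{Introduction}

Macaulay \cite{M} determined which sequences of integers are Hilbert functions
of standard graded algebras. One consequence is that the Hilbert polynomial of a
subscheme $\X\subset\p^n$ is, in a canonical way, a sum of binomial polynomials.
The number $C_\ell(\X)$ of summands of degree $\ell$ is the $\ell^{th}$
{\it Gotzmann coefficient} of $\X$. For arbitrary schemes these numbers can be
prescribed freely, and one would like to know how the geometry of $\X$ restricts
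them.

Ahn, Geramita and Shin \cite[Theorem 4.7]{AGS} found such a restriction. If $\X$
is reduced and equidimensional, and is not a hypersurface in a linear subspace,
then $C_\ell(\X)\neq0$ for $0\leq\ell\leq\dim\X$. They cut $\X$ by general
hyperplanes to reach the case $\ell=0$, and the bulk of their work is to show
that a scheme with $C_0=0$ spans a linear space of dimension at most one more
than its own. For this they follow equality in Green's Hyperplane Restriction
Theorem \cite{G1} downward through the degrees. They also use Green's
description of the extremal cases and the theorems of Gotzmann \cite{Go}.

Other routes to that step are known. Ahn, Migliore and Shin
\cite[Corollary 3.7(iv)]{AMS} give a version of the descent through Green's
theorem. The step also follows from the classification of the schemes with
$C_0=0$, for which see Gotzmann \cite[Proposition 2]{Go2}, Murai and Hibi
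\cite[Appendix]{MH}, Staal \cite{St}, and Skjelnes and Smith \cite{SS}. These
works prove much more than is needed here, by means of persistence, generic
initial ideals or Borel-fixed ideals.

In this paper we replace that step with a single truncation. We cap the first
difference of the Hilbert function of $\X$ by the Hilbert function of
$\p^{\dim\X}$, and then sum it again. The result is a Hilbert function whose
polynomial is that of $\X$ minus a constant, and this constant is a lower bound
for $C_0(\X)$ (see Proposition~\ref{P:bound}). An induction on $\ell$ then gives
the theorem of \cite{AGS}, with explicit lower bounds (see
Theorem~\ref{T:main}). Beyond basic projective geometry, we quote only
Macaulay's theorem, the binomial expansion that defines the $C_\ell$, and
Bertini's theorem.

Several of the ideas have antecedents. The reduction by hyperplane sections is
that of \cite{AGS}. Truncation of Hilbert functions by a constant goes back at
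least to Geramita, Maroscia and Roberts \cite{GMR}. Cioffi, Lella, Marinari and
Roggero \cite[Section 2]{CLMR} observe that lowering a first difference in
finitely many degrees lowers the Hilbert polynomial by a constant.
Proposition~\ref{P:bound} could also be extracted from Roberts' computation of
the least Hilbert function with a given polynomial \cite{R} (see
\cite[Section 3]{CLMR}). Our choice of truncation makes that computation
unnecessary.

Section 2 collects the facts we quote. Section 3 bounds $C_0$ for an arbitrary
scheme and, as a by-product, recovers \cite[Theorem 3.11]{AGS}. Section 4 proves
the main theorem. Its whole proof consists of Lemma~\ref{L:min},
Proposition~\ref{P:bound}, Lemma~\ref{L:span} and one induction. We do not
revisit the results of \cite{AGS} on equality in Green's bound or on points in
uniform position.

\section{Preliminaries}

Throughout, $k$ is an algebraically closed field of any characteristic, and a
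{\it subscheme} is a non-empty closed subscheme $\X\subsetneq\p^n$ over $k$. Its
saturated ideal is $I_\X\subset R=k[x_0,\dots,x_n]$, and $S_\X=R/I_\X$. For a
standard graded $k$-algebra $A$ we write $H_A$ and $P_A$ for its Hilbert
function and Hilbert polynomial. By a {\it Hilbert function} we always mean that
of such an algebra. Invariants of $S_\X$ are regarded as invariants of $\X$, and
$\Delta P(z)=P(z)-P(z-1)$.

For $t\geq1$, each positive integer has a unique expansion
$c=\sum_{j=\delta}^t\binom{k_j}{j}$ with $k_t>\dots>k_\delta\geq\delta\geq1$.
One sets $c^{\mac t}=\sum_{j=\delta}^t\binom{k_j+1}{j+1}$ and $0^{\mac t}=0$.

\begin{Thm}[Macaulay \cite{M}; see {\cite[Section 4.2]{BH}} and
{\cite[Section 2]{St}}]\label{T:Mac}
\leavevmode
\begin{enumerate}
\item[(a)] A function $H:\N\to\N$ is a Hilbert function if and only if $H(0)=1$
and $H(t+1)\leq H(t)^{\mac t}$ for all $t\geq1$.
\item[(b)] For every standard graded $k$-algebra $A$ there is a unique, possibly
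empty, sequence of integers $a_1\geq\dots\geq a_g\geq0$ such that
\begin{equation}\label{E:exp}
P_A(z)=\sum_{i=1}^g\binom{z+a_i-i+1}{a_i}.
\end{equation}
\end{enumerate}
\end{Thm}

\begin{Def}
The sequence $(a_1,\dots,a_g)$ is the {\it Gotzmann difference set} of $A$. Its
length $G(A)=g$ is the {\it Gotzmann number}, and
$C_\ell(A)=\#\{i\mid a_i=\ell\}$ is the $\ell^{th}$ {\it Gotzmann coefficient}.
\end{Def}

If $\dim\X=r$, comparing leading terms gives $a_1=r$ and $C_r(\X)=\deg\X$. Two
more rules follow from the uniqueness of \eqref{E:exp}. Appending a zero to the
sequence adds $1$ to the polynomial, so
\begin{equation}\label{E:const}
P_A=P_B+c\ \text{ with } c\in\N
\quad\Longrightarrow\quad C_0(A)=C_0(B)+c.
\end{equation}
By Pascal's identity, $\Delta$ deletes the zeros of the sequence and lowers each
remaining entry by one. A general hyperplane section $\Y$ of $\X$ has
$P_\Y=\Delta P_\X$, so for $r\geq1$ we have
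\begin{equation}\label{E:section}
C_\ell(\X)=C_{\ell-1}(\Y)\qquad(\ell\geq1).
\end{equation}

\begin{Ex}\label{Ex:hyp}
A hypersurface $\X$ of degree $d$ in a linear subspace $\p^{r+1}\subseteq\p^n$
has
$$
P_\X(z)=\binom{z+r+1}{r+1}-\binom{z+r+1-d}{r+1}
=\sum_{i=1}^d\binom{z+r-i+1}{r}.
$$
Thus $G(\X)=\deg\X$, and $C_\ell(\X)=0$ for $\ell<r$.
\end{Ex}

\begin{Thm}[Bertini; see {\cite[Corollaire 6.11]{J}}]\label{T:Bertini}
If $\X\subset\p^n$ is reduced and equidimensional of dimension $r\geq1$, then
its general hyperplane section is reduced and equidimensional of dimension
$r-1$. If $\X$ is integral and $r\geq2$, the section is integral.
\end{Thm}

Finally, let $\mac\X$ be the smallest linear subspace containing the scheme
$\X$. The codimension of $\X$ in it is
$$
e(\X)=\dim\mac\X-\dim\X=H_\X(1)-1-\dim\X.
$$

\section{A Lower Bound for the Zeroth Gotzmann Coefficient}

In this section the schemes need not be reduced or equidimensional.

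\begin{Lem}\label{L:min}
If $H$ and $H'$ are Hilbert functions, then so is $F=\min\{H,H'\}$.
\end{Lem}

\begin{proof}
We apply Theorem~\ref{T:Mac}(a). Clearly $F(0)=1$. Given $t\geq1$, we may assume
by symmetry that $F(t)=H(t)$. Then
$F(t+1)\leq H(t+1)\leq H(t)^{\mac t}=F(t)^{\mac t}$.
\end{proof}

\begin{Prop}\label{P:bound}
Every subscheme $\X\subset\p^n$ satisfies $C_0(\X)\geq e(\X)-1$.
\end{Prop}

\begin{proof}
Let $r=\dim\X$. Choose a linear non-zero divisor $h$ of $S_\X$ and set
$A=S_\X/hS_\X$, so that $H_\X(t)=\sum_{j\leq t}H_A(j)$. By Lemma~\ref{L:min}
there is a standard graded algebra $B$ with
$$
H_B(t)=\min\left\{H_A(t),\ \binom{t+r}{r}\right\}\qquad(t\geq0).
$$
The polynomial $P_A=\Delta P_\X$ has degree less than $r$, so $H_B(t)=H_A(t)$
for $t\gg0$. Hence $c=\sum_{t\geq0}\big(H_A(t)-H_B(t)\big)$ is a finite sum of
non-negative integers.

The polynomial ring $B[y]$, with $\deg y=1$, has Hilbert function
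$\sum_{j\leq t}H_B(j)$. Therefore $P_\X=P_{B[y]}+c$, and \eqref{E:const} gives
$$
C_0(\X)\ \geq\ c\ \geq\ H_A(1)-H_B(1)\ \geq\ \big(H_\X(1)-1\big)-(r+1)
\ =\ e(\X)-1. \qedhere
$$
\end{proof}

\begin{Ex}
For the twisted cubic, $H_A=(1,3,3,3,\dots)$ and $H_B=(1,2,3,3,\dots)$. Here
$B[y]$ has the Hilbert function of a plane cubic, and $c=1$. The Gotzmann
difference sets of the two curves are $(1,1,1,0)$ and $(1,1,1)$, so the bound is
attained.
\end{Ex}

The following consequence is not needed for the main theorem. It requires
$r\geq1$, since every finite scheme has $G(\X)=\deg\X$.

\begin{Coro}[{\cite[Theorem 3.11]{AGS}}]
For a subscheme $\X\subset\p^n$ of dimension $r\geq1$ and degree $d$, the
following are equivalent:
\begin{enumerate}
\item[(a)] $G(\X)=d$;
\item[(b)] $\X$ is a hypersurface in a linear subspace;
\item[(c)] for $0\leq i<r$, the section of $\X$ by a general linear space of
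codimension $i$ has arithmetic genus $\binom{d-1}{r-i+1}$.
\end{enumerate}
\end{Coro}

\begin{proof}
Condition (a) says that $P_\X$ is the polynomial of Example~\ref{Ex:hyp}. So
does (c). Indeed, the degree and the listed genera determine the values
$\Delta^iP_\X(0)$ for $0\leq i\leq r$, hence $P_\X$ itself, and a hypersurface
of degree $d$ has these genera. Thus (b)$\Rightarrow$(a)$\Leftrightarrow$(c).

If (a) holds, then $C_0(\X)=0$, so $\X$ lies in some $\p^{r+1}$ by
Proposition~\ref{P:bound}. The greatest common divisor of the equations of $\X$
in this $\p^{r+1}$ defines a hypersurface $\X'\subseteq\X$, which agrees with
$\X$ outside a set of dimension less than $r$. Hence $\deg\X'=d$. It follows
that $P_{\X'}=P_\X$, and so $\X'=\X$.
\end{proof}

\section{Gotzmann Coefficients in the Reduced Equidimensional Case}

To pass from $C_0$ to the other coefficients, we need to know how $e(\X)$
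behaves under hyperplane sections. The argument is standard.

\begin{Lem}\label{L:span}
Let $\X$ be reduced and equidimensional of dimension $r\geq1$, and let $\Y$ be
its section by a hyperplane $h=0$ containing no component of $\X$. If $\X$ is
connected, then $e(\Y)=e(\X)$. Otherwise $e(\Y)\geq r$.
\end{Lem}

\begin{proof}
Suppose that $\X$ is connected, and let $f\in(I_\Y)_1$. Locally on $\X$, the
form $f$ is a multiple of the non-zero divisor $h$, so $f/h$ is a regular
function on $\X$. As $\X$ is reduced, connected and projective, this function is
a constant. Thus $(I_\Y)_1=(I_\X)_1\oplus kh$. Both $\dim\mac\X$ and $\dim\X$
therefore drop by one on passing to $\Y$.

If $\X$ is disconnected, it has two disjoint irreducible components. Their
sections are disjoint projective sets of dimension $r-1$ in $\mac\Y$. By the
projective dimension theorem $\dim\mac\Y>2(r-1)$, that is, $e(\Y)\geq r$.
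\end{proof}

\begin{Thm}\label{T:main}
Let $\X\subset\p^n$ be a reduced equidimensional subscheme of dimension $r$.
Then
\begin{equation}\label{E:main}
C_\ell(\X)\geq\min\{e(\X)-1,\ r-\ell\}\qquad(0\leq\ell\leq r).
\end{equation}
In particular, if $\X$ is not a hypersurface in a linear subspace, then
$C_\ell(\X)\neq0$ for every $0\leq\ell\leq r$.
\end{Thm}

\begin{proof}
We use induction on $\ell$, for all $\X$ at once. The case $\ell=0$ follows from
Proposition~\ref{P:bound}. For $\ell\geq1$, let $\Y$ be a general hyperplane
section. It is reduced and equidimensional of dimension $r-1$ by
Theorem~\ref{T:Bertini}, and $e(\Y)\geq\min\{e(\X),r\}$ by Lemma~\ref{L:span}.
By \eqref{E:section}, the induction hypothesis and $r-1\geq r-\ell$,
$$
C_\ell(\X)=C_{\ell-1}(\Y)\geq\min\{e(\Y)-1,\ r-\ell\}
\geq\min\{e(\X)-1,\ r-\ell\}.
$$

If $e(\X)\leq1$, then $\X$ is reduced of pure codimension one in some
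$\p^{r+1}$, so it is a hypersurface there. Otherwise \eqref{E:main} gives
$C_\ell(\X)\geq1$ for $\ell<r$, while $C_r(\X)=\deg\X\geq1$.
\end{proof}

By Example~\ref{Ex:hyp}, the last assertion applies whenever $G(\X)\neq\deg\X$,
which is the other form of the hypothesis in \cite[Theorem 4.7]{AGS}. Part (a)
below is \cite[Corollary 4.8]{AGS}.

\begin{Coro}\label{C:nondeg}
Let $\X\subset\p^n$ be a non-degenerate reduced equidimensional subscheme of
dimension $r\leq n-2$.
\begin{enumerate}
\item[(a)] $C_\ell(\X)\neq0$ for $0\leq\ell\leq r$.
\item[(b)] If $\X$ is integral, then $C_\ell(\X)\geq n-r-1$ for $0\leq\ell<r$.
\end{enumerate}
\end{Coro}

\begin{proof}
Here $e(\X)=n-r\geq2$, so (a) follows from Theorem~\ref{T:main}. For (b), cut
$\X$ by $\ell$ general hyperplanes to obtain $\Y$. By Theorem~\ref{T:Bertini}
each successive section is integral, hence connected. Thus $e(\Y)=n-r$ by
Lemma~\ref{L:span}, and $C_\ell(\X)=C_0(\Y)\geq n-r-1$ by
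Proposition~\ref{P:bound}.
\end{proof}

\begin{Ex}
(a) Let $\X$ be the union of two disjoint $r$-planes in $\p^{2r+1}$, with
$r\geq2$. Its general curve section is a pair of skew lines, with Hilbert
polynomial $(z+1)+z+1$. So $C_{r-1}(\X)=1$ although $e(\X)-1=r$, and the term
$r-\ell$ cannot be removed from \eqref{E:main}.

(b) Let $\X$ be the union of a plane and $s$ points off it which together span
$\p^n$, with $n\geq4$. Then $P_\X(z)=\binom{z+2}{2}+s$ and $C_1(\X)=0$. So
equidimensionality is needed in Theorem~\ref{T:main}, although it is not needed
in Proposition~\ref{P:bound}.
\end{Ex}

\end{document}
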